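\documentclass{elsarticle}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\HQ}{\mathbb{H}}
\newcommand{\qfa}{\mathcal{Q}}
\newcommand{\qi}{\mathbf{i}}
\newcommand{\qj}{\mathbf{j}}
\newcommand{\qk}{\mathbf{k}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\ip}[2]{\langle #1,\,#2\rangle}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{prob}{Problem}
\newtheorem{open}{Open Problem}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}

\begin{document}

\begin{frontmatter}

\title{A Short Proof that Injectivity of Quantum Finite Automata is Undecidable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
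A measure-once quantum finite automaton is \emph{injective} if no two words have the same acceptance probability. Bell and Hirvensalo proved that injectivity is undecidable for $8$ states and $17$ letters, with rational matrices and a real algebraic initial vector. With a rational initial vector, their proof needs an enormous number of states. We give a short proof of the first theorem, with $6$ states and $13$ letters. We then show, with one more page of elementary arithmetic, that $8$ states and $13$ letters suffice when the whole automaton is rational. Both proofs start from the freeness problem for pairs of words, a variant of Post's correspondence problem. They need no sign analysis of quaternions, no packing polynomials and no Kronecker products.
\end{abstract}

\begin{keyword}
Quantum finite automata \sep injectivity \sep undecidability \sep semigroup freeness \sep rational rotations
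\end{keyword}

\end{frontmatter}

\section{Introduction}

A measure-once Quantum Finite Automaton (QFA), in the sense of Moore and Crutchfield \cite{MC}, starts from a unit vector $u$, applies a unitary matrix $X_s$ for each letter $s$ that it reads, and ends with a measurement given by a projection $P$. It accepts the word $w=w_1\cdots w_n$ with probability
\[
\qfa(w)=\norm{PX_{w_n}\cdots X_{w_1}u}^2 .
\]
Natural questions about this function fall on both sides of decidability. Blondel, Jeandel, Koiran and Portier \cite{BJK05} showed that one can decide whether some word has $\qfa(w)>\lambda$, but not whether some word has $\qfa(w)\geq\lambda$.

Our subject is the \emph{injectivity problem}, which asks whether $\qfa(w)$ determines $w$. It descends from the freeness problem for matrix semigroups, which asks whether a product of generators determines its sequence of factors. Freeness is undecidable for $3\times3$ integer matrices \cite{KBS91,CHK99}, because such matrices can encode pairs of words, and freeness is undecidable for pairs of words. Cassaigne and Nicolas \cite{CN12} showed that thirteen pairs are enough. The added difficulty for a QFA is that a pair of words must be recovered from a single probability.

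Bell and Hirvensalo overcame this difficulty, first with $32$ states \cite{BH19} and then with $8$. Their main theorem \cite[Theorem~4]{BH21} says that injectivity is undecidable for $8$ states and $17$ letters, with $P$ and all $X_s$ rational and $u$ real algebraic. They encode words by quaternions and place radicals of six primes in $u$, so that the probability reveals the absolute values of six matrix entries. Much of their proof then goes into showing that the lost signs do not matter. For rational $u$ they give a second construction, which evaluates an injective polynomial by means of Kronecker powers, and whose size they estimate as of the order of $8^{4^{3^5}}$ states. We know of no later simplification of either proof.

We keep their plan of packing a pair of words into one probability, and their idea of an initial vector with linearly independent entries. The change is to measure along a \emph{single line}. The probability is then the square of one linear form, so only one global sign is lost, and a familiar computation modulo $5$ finishes the proof. The whole argument is Lemma~\ref{lem:words} and Theorem~\ref{thm:main}. It gives the main theorem of \cite{BH21} with $6$ states and $13$ letters, and their $9$-state result on ambiguity follows at once.

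In Section~\ref{sec:rational} we remove the irrational numbers. The observation is that a primitive vector of $\Z^2$ is orthogonal to no shorter nonzero integer vector. A rational rotation, applied once per letter, produces such vectors with rapidly growing length, and they can take the place of a fixed irrational vector. This gives undecidability for entirely rational QFA with $8$ states and $13$ letters (Theorem~\ref{thm:rational}). That statement contains both injectivity results of \cite{BH21} and appears to be new.

\section{Notation}\label{sec:notation}

For a finite alphabet $\Sigma$ we write $\Sigma^*$ for the set of words and $\Sigma^+$ for the set of nonempty words. The length of $w$ is $|w|$, the empty word is $\varepsilon$, and $\Sigma_2=\{a,b\}$. For a prime $p$, the ring $\Z[1/p]$ consists of the rationals whose denominator is a power of $p$.

\subsection*{Linear algebra}

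Vectors are columns, $\ip{x}{y}$ is the standard inner product, and $e_3=(0,0,1)^T$. The block diagonal matrix with blocks $A,B$ is $A\oplus B$, and $x\oplus y$ is the vector $x$ stacked on $y$. Congruences between integer vectors or matrices are read entry by entry.

\subsection*{Quaternions}

Quaternions occur only in Section~\ref{sec:rational}. We identify $\HQ$ with $\R^4$ through the basis $1,\qi,\qj,\qk$, and the span of $\qi,\qj,\qk$ with $\R^3$. With $\bar q$ denoting the conjugate of $q$, we have the standard identities $\overline{xy}=\bar y\bar x$ and
\begin{equation}\label{eq:quat}
\norm{xy}=\norm{x}\norm{y},\qquad
\ip{qx}{y}=\ip{x}{\bar qy},\qquad
\ip{xq}{y}=\ip{x}{y\bar q}.
\end{equation}

\section{Quantum Finite Automata and Pairs of Words}

\begin{definition}
A QFA with $N$ states over $\Sigma$ is a triple $\qfa=(P,\{X_s\mid s\in\Sigma\},u)$ consisting of an orthogonal projection $P\in\C^{N\times N}$, unitary matrices $X_s\in\C^{N\times N}$ and a unit vector $u\in\C^N$. For $w=w_1\cdots w_n$ we put
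\[
X_w=X_{w_n}\cdots X_{w_1},\qquad \qfa(w)=\norm{PX_wu}^2 .
\]
We call $\qfa$ \emph{rational} if $P$, $u$ and all $X_s$ have entries in $\Q$.
\end{definition}

The two problems studied in \cite{BH21} are the following.

\begin{prob}[Injectivity]
Given $\qfa$, does $\qfa(w)=\qfa(w')$ imply $w=w'$ for all $w,w'\in\Sigma^*$?
\end{prob}

\begin{prob}[Ambiguity]
Given $\qfa$, does $\qfa(w)=\qfa(w')$ imply $X_w=X_{w'}$ for all $w,w'\in\Sigma^+$?
\end{prob}

Passing to $(P\oplus0,\{X_s\oplus1\},u\oplus0)$ changes neither answer. Undecidability for $N$ states therefore carries over to every larger number of states.

We reduce from the freeness problem for pairs of words. Apart from textbook algebra, this is the only result that our proofs quote.

\begin{theorem}[{Cassaigne and Nicolas \cite[Section~7]{CN12}}]\label{thm:pairs}
Fix an alphabet $\Sigma$ with $|\Sigma|\geq13$. Given morphisms $h,g:\Sigma^*\to\Sigma_2^*$, it is undecidable whether the map $w\mapsto(h(w),g(w))$ is injective.
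\end{theorem}

In \cite{CN12} the question is whether a given set of $|\Sigma|$ pairs is a code in $\Sigma_2^*\times\Sigma_2^*$, which means injectivity on $\Sigma^+$. This is equivalent to injectivity on $\Sigma^*$, since a nonempty word $w$ with the same image as $\varepsilon$ also has the same image as $ww$.

The mixed modification of Post's correspondence problem \cite{CHK99}, from which \cite{BH21} starts, is a special case of the same question. An instance $(f_1,f_2)$ corresponds to the pairs $(x,f_1(x))$ and $(x,f_2(x))$, where $x$ runs through the letters, coded in binary. We prefer Theorem~\ref{thm:pairs} because it gives a smaller alphabet.

It now suffices to construct, from $h$ and $g$, a QFA $\qfa$ over $\Sigma$ such that for all $w,w'\in\Sigma^*$,
\begin{equation}\label{eq:goal}
\qfa(w)=\qfa(w')\iff h(w)=h(w')\ \text{ and }\ g(w)=g(w').
\end{equation}

\section{A mapping from binary words to rational rotations}\label{sec:rotations}

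Let $t\in\{2,4\}$ and let $p=1+t^2$, which is the prime $5$ or $17$. Only $p=5$ is needed until Section~\ref{sec:rational}. Put
\[
M_a=\begin{pmatrix}p&0&0\\0&1-t^2&-2t\\0&2t&1-t^2\end{pmatrix},\qquad
M_b=\begin{pmatrix}1-t^2&0&2t\\0&p&0\\-2t&0&1-t^2\end{pmatrix}.
\]
Since $(1-t^2)^2+(2t)^2=p^2$, both $M_a/p$ and $M_b/p$ are orthogonal. For $w=w_1\cdots w_n\in\Sigma_2^*$ define
\[
\gamma(w)=p^{-n}M_{w_1}\cdots M_{w_n},\qquad v_w=p^n\gamma(w)e_3 .
\]
Thus $\gamma$ is a morphism into the rational orthogonal matrices, and $v_w$ is an integer vector of norm $p^n$.

The next lemma is a version of the classical divisibility argument for free groups of rotations. Close variants were applied to quantum automata by Ambainis and Watrous \cite{AW02} and by Blondel et al.\ \cite{BJK05}, who also encode a pair of words in dimension six.

\begin{lemma}\label{lem:words}
Let $d_a=(0,-t,1)^T$ and $d_b=(t,0,1)^T$, and let $w,w'\in\Sigma_2^*$.
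\begin{enumerate}
\item[i)] If $w$ begins with the letter $s$, then modulo $p$ the vector $v_w$ is a nonzero multiple of $d_s$.
\item[ii)] If $\gamma(w)e_3=\pm\gamma(w')e_3$, then $w=w'$.
\end{enumerate}
\end{lemma}

\begin{proof}
{\bf i)} Since $t^2\equiv-1\pmod p$, every integer vector $v=(x,y,z)^T$ satisfies
\[
M_av\equiv2(z+ty)\,d_a,\qquad M_bv\equiv2(z-tx)\,d_b\pmod p .
\]
For $v\in\{e_3,d_a,d_b\}$, each of $z+ty$ and $z-tx$ is congruent to $1$ or $2$. As $v_\varepsilon=e_3$ and $v_{sw}=M_sv_w$, the claim follows by induction on length.

\noindent{\bf ii)} Suppose that $w\neq w'$, with $|w|\geq|w'|$. The matrices are invertible, so we may cancel the longest common prefix. Then $w$ is still nonempty and $v_w=\pm p^{|w|-|w'|}v_{w'}$. By i), $v_w\not\equiv0\pmod p$, so $|w|=|w'|$. The two words now begin with different letters, and i) makes $d_a$ and $d_b$ nonzero multiples of each other modulo $p$. Their first coordinates rule this out.
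\end{proof}

\section{Injectivity and ambiguity for QFA with radicals}

The case of $8$ states and $17$ letters in the next theorem is the main theorem of \cite{BH21}.

\begin{theorem}\label{thm:main}
Fix $N\geq6$ and $k\geq13$. Injectivity is undecidable for QFA with $N$ states and $k$ letters whose unitary matrices and projection are rational and whose initial vector is real algebraic.
\end{theorem}

\begin{proof}
We may assume $N=6$. Take $p=5$, $\theta=\sqrt[6]{2}$ and $e=e_3\oplus e_3$. Given $h$ and $g$ as in Theorem~\ref{thm:pairs}, define a QFA $\qfa$ by
\[
X_s=\big(\gamma(h(s))\oplus\gamma(g(s))\big)^T,\qquad
P=\tfrac12ee^T,\qquad
u=\frac{(1,\theta,\ldots,\theta^5)^T}{\norm{(1,\theta,\ldots,\theta^5)}} .
\]
Transposition reverses products, so $X_w^T=\gamma(h(w))\oplus\gamma(g(w))$ for every word $w$. Also $\norm{Px}^2=\frac12\ip{e}{x}^2$ for real $x$. Hence
\[
\qfa(w)=\tfrac12\ip{y_w}{u}^2,\qquad\text{where}\quad
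y_w=\gamma(h(w))e_3\oplus\gamma(g(w))e_3\in\Q^6 .
\]
In particular, $\qfa(w)$ depends only on $h(w)$ and $g(w)$.

Conversely, let $\qfa(w)=\qfa(w')$. Then $\ip{y_w-\sigma y_{w'}}{u}=0$ for some $\sigma\in\{1,-1\}$. The polynomial $x^6-2$ is irreducible over $\Q$ by Eisenstein's criterion, so no nonzero rational vector is orthogonal to $u$. Therefore $y_w=\sigma y_{w'}$. Lemma~\ref{lem:words}~ii), applied to each half of this equation, gives $h(w)=h(w')$ and $g(w)=g(w')$. This proves \eqref{eq:goal}, and Theorem~\ref{thm:pairs} applies.
\end{proof}

As in \cite{BH21}, we pass from injectivity to ambiguity by adding states that the measurement does not see.

\begin{corollary}\label{cor:ambiguity}
With the same restrictions on the entries, ambiguity is undecidable for QFA with $9$ states and any fixed number $k\geq13$ of letters.
\end{corollary}

\begin{proof}
Let $\Sigma=\{s_1,\ldots,s_k\}$. In the automaton above, replace $X_{s_i}$ by $X_{s_i}\oplus\gamma(a^ib)^T$, and extend $P$ and $u$ by zeros. No probability changes. The morphism $s_i\mapsto a^ib$ is injective, and so is $\gamma$ by Lemma~\ref{lem:words}. Distinct words therefore now have distinct matrices. By \eqref{eq:goal}, the ambiguity problem for this automaton asks whether $w\mapsto(h(w),g(w))$ is injective on $\Sigma^+$.
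\end{proof}

\begin{remark}
The single sign $\sigma$ takes the place of the sixteen sign patterns treated in Lemmas~2 and~3 of \cite{BH21}. Eisenstein's criterion takes the place of the induction on field extensions in Theorem~3 of that paper. We also avoid its appeal to \'Swierczkowski's theorem on free rotation groups, and its modification of Claus instances to save a letter.
\end{remark}

\section{Eight states without radicals}\label{sec:rational}

For each $p\in\{5,17\}$ we build an injective rational QFA with four states over $\Sigma_2$. One of them will read $h(w)$ and the other $g(w)$. Because the primes differ, their two probabilities can be recovered from a weighted average.

\subsection{An injective rational QFA with four states}

We keep the notation of Section~\ref{sec:rotations}. Let $c=1+t\qk\in\HQ$, and for $n\geq0$ write
\[
c^{2n}=\alpha_n+\beta_n\qk,\qquad r_n=(\alpha_n,\beta_n,0)^T\in\Z^3 .
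\]
Then $\alpha_n^2+\beta_n^2=p^{2n}$. From $c^2=2c-p$ we obtain
\begin{equation}\label{eq:clock}
r_n\equiv2^{2n-1}(1,t,0)^T\pmod p\qquad(n\geq1).
\end{equation}
So $p\nmid\alpha_n$, and hence $\alpha_n$ and $\beta_n$ are coprime. This also holds for $r_0=(1,0,0)^T$. For words of length $n$, the vector $r_n$ will do the work that $u$ did in Theorem~\ref{thm:main}. Define
\[
F_p(w)=\frac{\ip{v_w}{r_{n}}}{p^{2n}}\in\Z[1/p]\cap[-1,1],\qquad\text{where } n=|w|.
\]

\begin{lemma}\label{lem:injective}
The function $F_p$ is injective on $\Sigma_2^*$.
\end{lemma}

\begin{proof}
The inner products of $(1,t,0)^T$ with $d_a$ and $d_b$ are $-t^2$ and $t$. By Lemma~\ref{lem:words}~i) and \eqref{eq:clock}, it follows that $p\nmid\ip{v_w}{r_{|w|}}$ for nonempty $w$. The reduced denominator of $F_p(w)$ is thus $p^{2|w|}$, and this remains true for $F_p(\varepsilon)=0$.

Suppose that $F_p(w)=F_p(w')$. The two words then have the same length $n$. Since $t$ is even, $M_a\equiv M_b\equiv I\pmod4$, and so $v_w\equiv v_{w'}\equiv e_3\pmod4$. Consequently
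\[
(x,y,z)^T=\tfrac14(v_w-v_{w'})
\]
is an integer vector of norm at most $p^n/2$, with $\alpha_nx+\beta_ny=0$. By coprimality, $(x,y)$ is an integer multiple of $(-\beta_n,\alpha_n)$, which has norm $p^n$. Hence $x=y=0$.

The vectors $v_w$ and $v_{w'}$ have equal norms, so their third coordinates agree up to sign. Both are $1$ modulo $4$, so they are equal. Thus $v_w=v_{w'}$, and $w=w'$ by Lemma~\ref{lem:words}~ii).
\end{proof}

To turn $F_p$ into a probability we use the classical description of rotations of $\R^4$ by left and right quaternion multiplication. The left factor will record the word and the right factor its length. For $p=5$, the quaternions involved are the well-known generators $1+2\qi$, $1+2\qj$, $1+2\qk$ of Lubotzky, Phillips and Sarnak \cite{LPS86}.

\begin{lemma}\label{lem:four}
There is a rational QFA $\qfa_p$ with $4$ states over $\Sigma_2$ such that $\qfa_p(w)=\frac12(1+F_p(w))$ for all $w\in\Sigma_2^*$.
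\end{lemma}

\begin{proof}
Let $q_a=1+t\qi$ and $q_b=1+t\qj$. For $s\in\Sigma_2$, the map $v\mapsto q_sv\bar q_s$ on $\R^3$ has matrix $M_s$. Indeed, for $s=a$ it sends $\qi,\qj,\qk$ to $p\qi,q_a^2\qj,q_a^2\qk$, and for $s=b$ it sends them to $q_b^2\qi,p\qj,q_b^2\qk$. Define linear maps on $\HQ=\R^4$ by
\[
Y_sx=\frac{\bar q_s\,x\,c}{p},\qquad Jx=-\qk\,x\,\qi .
\]
Their matrices are rational, and they are orthogonal because $\norm{q_s}=\norm{c}=\sqrt p$. Since $J^2=I$, the matrix $P_0=\frac12(I+J)$ is an orthogonal projection. Let $u_0$ be the quaternion $1$ and put $\qfa_p=(P_0,\{Y_a,Y_b\},u_0)$.

After reading $w=w_1\cdots w_n$ the state is $x=\bar qc^n/p^n$, where $q=q_{w_1}\cdots q_{w_n}$. We have $\qfa_p(w)=\ip{x}{P_0x}=\frac12(1+\ip{x}{Jx})$, and \eqref{eq:quat} gives
\[
\ip{x}{Jx}=\ip{\qk x}{x\qi}
=\frac{\ip{\qk\bar qc^n}{\bar qc^n\qi}}{p^{2n}}
=\frac{\ip{q\qk\bar q}{c^n\qi\bar c^{\,n}}}{p^{2n}} .
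\]
Here $q\qk\bar q=M_{w_1}\cdots M_{w_n}e_3=v_w$. As $\qi\bar c=c\qi$, we also have $c^n\qi\bar c^{\,n}=c^{2n}\qi=\alpha_n\qi+\beta_n\qj=r_n$. So $\ip{x}{Jx}=F_p(w)$.
\end{proof}

\begin{example}
Let $p=5$ and $w=ab$. Then $v_w=(20,12,9)^T$ and $r_2=(-7,-24,0)^T$, so $F_5(w)=-428/625$. The automaton reaches $x=\frac1{25}(13,-2,14,16)^T$. Here $Jx=\frac1{25}(-14,16,-13,-2)^T$, and indeed $\ip{x}{Jx}=-428/625$.
\end{example}

\subsection{Undecidability for rational QFA}

\begin{theorem}\label{thm:rational}
Fix $N\geq8$ and $k\geq13$. Injectivity is undecidable for rational QFA with $N$ states and $k$ letters.
\end{theorem}

\begin{proof}
We may assume $N=8$. Write $\qfa_5=(P_0,\{Y_a,Y_b\},u_0)$ and $\qfa_{17}=(P_0,\{Z_a,Z_b\},u_0)$. Given $h$ and $g$, define a rational QFA $\qfa$ by
\[
X_s=Y_{h(s)}\oplus Z_{g(s)},\qquad P=P_0\oplus P_0,\qquad u=\tfrac35u_0\oplus\tfrac45u_0 .
\]
Then $X_w=Y_{h(w)}\oplus Z_{g(w)}$ for every word $w$, and Lemma~\ref{lem:four} yields
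\[
\qfa(w)=\frac12+\frac{9F_5(h(w))+16F_{17}(g(w))}{50}.
\]
This depends only on $h(w)$ and $g(w)$. Conversely, if $\qfa(w)=\qfa(w')$, then the number
\[
m=9\big(F_5(h(w))-F_5(h(w'))\big)=16\big(F_{17}(g(w'))-F_{17}(g(w))\big)
\]
lies in $\Z[1/5]\cap\Z[1/17]=\Z$. The two expressions show that it is divisible by $9$ and by $16$, while the first gives $|m|\leq18$. Hence $m=0$, and Lemma~\ref{lem:injective} gives $h(w)=h(w')$ and $g(w)=g(w')$. This proves \eqref{eq:goal}, and Theorem~\ref{thm:pairs} applies.
\end{proof}

Adding three states exactly as in Corollary~\ref{cor:ambiguity} shows that ambiguity is undecidable for rational QFA with $11$ states.

\section{Conclusion}

Over $13$ letters, injectivity of QFA is undecidable with $6$ states if the initial vector may be real algebraic, and with $8$ states if all the data are rational. In both reductions the projection and the initial vector are fixed, and the alphabet is that of the given pairs of words. Any improvement of the bound in Theorem~\ref{thm:pairs} therefore transfers directly. We do not claim that the numbers of states are optimal.

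\begin{open}
What is the least number of states for which injectivity of rational QFA is undecidable?
\end{open}

\begin{thebibliography}{9}

\bibitem{MC}
C.~Moore, J.~P. Crutchfield, Quantum automata and quantum grammars, Theoretical Computer Science 237~(1--2) (2000) 275--306.

\bibitem{BJK05}
V.~D. Blondel, E.~Jeandel, P.~Koiran, N.~Portier, Decidable and undecidable problems about quantum automata, SIAM Journal on Computing 34~(6) (2005) 1464--1473. arXiv:quant-ph/0304082.

\bibitem{KBS91}
D.~A. Klarner, J.-C. Birget, W.~Satterfield, On the undecidability of the freeness of integer matrix semigroups, International Journal of Algebra and Computation 1~(2) (1991) 223--226.

\bibitem{CHK99}
J.~Cassaigne, T.~Harju, J.~Karhum\"aki, On the undecidability of freeness of matrix semigroups, International Journal of Algebra and Computation 9~(3--4) (1999) 295--305.

\bibitem{CN12}
J.~Cassaigne, F.~Nicolas, On the decidability of semigroup freeness, RAIRO -- Theoretical Informatics and Applications 46~(3) (2012) 355--399. arXiv:0808.3112.

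\bibitem{BH19}
P.~C. Bell, M.~Hirvensalo, Acceptance ambiguity for quantum automata, in: MFCS 2019, Vol. 138 of LIPIcs, 2019, pp. 70:1--70:14.

\bibitem{BH21}
P.~C. Bell, M.~Hirvensalo, On injectivity of quantum finite automata, Journal of Computer and System Sciences 122 (2021) 19--33. Statement numbers refer to arXiv:1907.01471v2.

\bibitem{AW02}
A.~Ambainis, J.~Watrous, Two-way finite automata with quantum and classical states, Theoretical Computer Science 287~(1) (2002) 299--311. arXiv:cs/9911009.

\bibitem{LPS86}
A.~Lubotzky, R.~Phillips, P.~Sarnak, Hecke operators and distributing points on the sphere I, Communications on Pure and Applied Mathematics 39 (1986) S149--S186.

\end{thebibliography}

\end{document}
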